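\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\oCH}{\overline{\mathrm{CH}}}
\newcommand{\DCH}{\mathrm{DCH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tr}{{}^{t}}

\begin{document}

\title[The Section Property through integrals]{The Section Property through
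integrals of families of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Vial showed that, for many varieties with motive of abelian type, the
Chow ring modulo numerical equivalence lifts to a subalgebra of the Chow ring
containing the Chern classes. We give a simpler proof of both of their main
theorems. Rather than computing the small diagonal in a decomposition of the
motive, we check that the products of a few families of cycles have
symmetrically distinguished integrals. For Hilbert schemes of points this is an
induction on the number of points, and Voisin's theorem on universally defined
cycles is no longer needed. The proof applies to every K3 surface with motive
of abelian type.
\end{abstract}

\maketitle

\section*{Introduction}

For a smooth projective complex variety $X$, write $\CH(X)$ for the rational
Chow ring and $\oCH(X)$ for its quotient by numerical equivalence. One says
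that $X$ has the \emph{Section Property} if some graded subalgebra of $\CH(X)$
contains the Chern classes of $X$ and maps isomorphically onto $\oCH(X)$.

\subsection{Motivation: holomorphic symplectic varieties}
Abelian varieties have this property, by a theorem of O'Sullivan \cite{OS}.
Guided by Beauville's splitting principle \cite{B07}, Fu and Vial conjectured
that all holomorphic symplectic varieties have it too. Their main evidence is
the following.

\begin{mainthm}[{\cite[Theorem 1]{FV}}]\label{T1}
Suppose that each of the holomorphic symplectic varieties $X_1,\dots,X_r$ is
birational to a generalized Kummer variety or to a Hilbert scheme $S^{[n]}$,
where $S$ is an abelian surface, a Kummer surface, or a K3 surface of Picard
number at least $19$. Then $X_1\times\dots\times X_r$ has the Section Property.
\end{mainthm}

\subsection{Varieties with motive of abelian type}
Fu and Vial work with a stronger condition \cite[Definition 3.7]{FV}. A
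\emph{marking} of $X$ is an isomorphism $\phi$ from the motive $\h(X)$ to the
image of an idempotent matrix of symmetrically distinguished correspondences
acting on a sum $\bigoplus\h(A_i)(n_i)$, where the $A_i$ are abelian varieties.
It satisfies $(\star)$ if $\phi^{\otimes3}$ takes the small diagonal
$\delta_X$, and $\phi$ takes the Chern classes, to symmetrically distinguished
cycles.

\begin{mainthm}[{\cite[Theorem 2]{FV}}]\label{T2}
Start from varieties with Chow groups of finite rank, abelian varieties,
hyperelliptic curves, Fermat cubic hypersurfaces, K3 surfaces of Picard number
at least $19$, and generalized Kummer varieties. Apply finitely many of the
following operations:
\begin{enumerate}[(i)]
\item passing from $X$ and $Y$ to $X\times Y$;
\item passing from $X$ to $\PP(\bigoplus_i\mathbb S_{\lambda_i}T_X)$, for Schur
functors $\mathbb S_{\lambda_i}$;
\item passing from $X$ to $X^{[2]}$, $X^{[1,2]}$ or $X^{[2,3]}$;
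\item passing from a curve or a surface $X$ to $X^{[n]}$ or $X^{[n,n+1]}$;
\item passing from an irreducible holomorphic symplectic variety to a
birational one.
\end{enumerate}
Every variety so obtained has a marking satisfying $(\star)$, and has the
Section Property.
\end{mainthm}

\subsection{The method}
We prove both theorems from one observation (Proposition \ref{P:basic}).
Suppose that the diagonal of $X$ factors through some families of cycles
parametrized by abelian varieties, and that every product of these families has
a symmetrically distinguished integral over $X$. Then the families determine a
multiplicative section of $\CH(X)\to\oCH(X)$. They may be highly redundant, and
one never has to express a product in terms of a basis. This has three effects.

First, for Hilbert schemes and generalized Kummer varieties, \cite{FV} relies
on Voisin's theorem on universally defined cycles on powers of surfaces. That
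theorem is stated with a sketch of proof in \cite[Theorem 5.12]{V15}; its
analogue in arbitrary dimension is \cite[Conjecture 1.8]{V24}. We replace it by
Lemmas \ref{L:univ} and \ref{L:Gamma}. Second, K3 surfaces, hyperelliptic
curves and Fermat cubics, which have three separate constructions in \cite{FV},
become instances of Proposition \ref{P:quad}. Third, no auxiliary category of
motives and no formula for the small diagonal of a projective bundle or a
blow-up is needed.

The main external inputs are shared with \cite{FV}. They are O'Sullivan's
theorem, Kimura's nilpotence theorem, the results of Beauville--Voisin, de
Cataldo--Migliorini and Rie\ss, and the fact that the initial varieties have
motive of abelian type. We also use the classical geometry of $S^{[n,n+1]}$.
Finally, the Beauville--Bogomolov decomposition serves for the birational
models of the Hilbert scheme of an abelian surface, to which Rie\ss's theorem
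does not directly apply.

\subsection{Earlier work}
The induction on the number of points is due to Ellingsrud, G\"ottsche and Lehn
\cite{EGL}, and was used in Chow rings by Voisin \cite{V08} and Fu \cite{Fu}.
Lemmas \ref{L:univ} and \ref{L:Gamma} are versions, with distinguished
coefficients, of results of Negu\c{t} \cite{N}. Our proof of the second avoids
his three-step nested Hilbert schemes. It is inspired by Lehn's construction of
Nakajima's operators from the first one and the boundary divisor \cite{L}.
Negu\c{t}, Oberdieck and Yin \cite{NOY} have already avoided Voisin's theorem in
the related problem of multiplicative Chow--K\"unneth decompositions for
Hilbert schemes of K3 surfaces, by means of the operator formulas of \cite{MN}.
The fibre product used in \S\ref{S:kummer} comes from Fu--Tian--Vial
\cite{FTV}, and Lemma \ref{L:cayley} is a weak form of a result of Jiang
\cite{J}. The geometric constructions of \S\ref{S:square} are those of
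\cite{SV,FV}.

A reader interested only in Theorem \ref{T1} may skip \S\S\ref{S:blowup},
\ref{S:square}, \ref{S:fermat} and \ref{S:nested}.

\medskip\noindent\textbf{Conventions and notation.}
Varieties are connected, smooth and projective over $\mathbb C$, and Chow
groups have rational coefficients. Numerical equivalence is written $\equiv$.
An element of $\CH(X\times Y)$ is a correspondence from $X$ to $Y$, with
transpose $\tr(-)$. The graph of $f$ is $\Gamma_f$, and we write $f^*,f_*$ also
for $(f\times\id)^*,(f\times\id)_*$. Projective bundles parametrize quotient
lines. A point counts as an abelian variety.

\section{Symmetrically distinguished cycles}

We abbreviate ``symmetrically distinguished'' to \emph{s.d.} Only the following
properties of these cycles will be used.

\begin{thm}[O'Sullivan {\cite[Theorem 6.2.5]{OS}}]\label{T:OS}
The s.d.\ cycles on an abelian variety $A$ form a graded subalgebra of $\CH(A)$
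containing exactly one cycle in each numerical class. Pull-back and
push-forward by homomorphisms preserve them.
\end{thm}

Thus exterior products and composites of s.d.\ correspondences are s.d.

\begin{rmk}\label{R:torsion}
For $N\geq1$ the map $[N]_*$ is bijective on $\CH(A)$ by \cite{B86}, and hence
on the finite-dimensional subspace of s.d.\ cycles. So $x$ is s.d.\ if $[N]_*x$
is. Also, a translation $t$ by an $N$-torsion point acts trivially on $\CH(A)$,
because $[N]\circ t=[N]$.
\end{rmk}

A motive is \emph{of abelian type} if some Tate twist of it is a summand of the
motive of an abelian variety. Direct sums of such motives are again of abelian
type.

\begin{thm}[Kimura \cite{K05}; see {\cite[Proposition 9.1.14]{AK}}]\label{T:nil}
If $\h(X)$ is of abelian type, the numerically trivial correspondences form a
nilpotent ideal $\cN$ of the ring $\CH^{\dim X}(X\times X)$.
\end{thm}

\section{Frames and distinguished cycles}

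\subsection{Definitions and basic properties}
A \emph{family} on $X$ parametrized by a variety $T$ is a homogeneous class
$\gamma\in\CH(X\times T)$. A cycle on $X$ is a family parametrized by a point.
The \emph{integral} of $\gamma$ is $\int\gamma=\gamma_*1\in\CH(T)$. The
\emph{product} $\gamma\odot\gamma'\in\CH(X\times T\times T')$ of two families
is the intersection of their pull-backs, so that
$\gamma\odot\gamma'=(\id\times\gamma\times\gamma')_*\delta_X$. For
correspondences $a,a'$ with sources $T,T'$, the projection formula gives
\begin{gather}
(a\circ\gamma)\odot(a'\circ\gamma')=(a\times a')\circ(\gamma\odot\gamma'),
\qquad \textstyle\int a\circ\gamma=a_*\int\gamma,\label{E:prod}\\
\textstyle\int\gamma\odot\gamma'=\gamma'\circ\tr\gamma
=(\gamma\times\gamma')_*\Delta_X.\label{E:pair}
\end{gather}
A set of families \emph{separates} $X$ if $\Delta_X=\sum v_i\circ\gamma_i$ for
some $\gamma_i$ in the set and some correspondences $v_i$. Nothing is required
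of the $v_i$.

\begin{defn}[Frames]
A \emph{frame} on $X$ is a set $\cF$ of families parametrized by abelian
varieties which contains $1$, is closed under $\odot$, separates $X$, and whose
members have s.d.\ integrals. The space $\DCH(X)$ of \emph{distinguished
cycles} is spanned by the $\gamma^*a$ with $\gamma\in\cF$ and $a$ s.d. The
frame is \emph{good} if the Chern classes of $X$ are distinguished. A variety
is \emph{good} if it has a good frame.
\end{defn}

A framed variety has motive of abelian type. An abelian variety is always given
the good frame of all s.d.\ families, for which distinguished means s.d. A
product of framed varieties is given the frame of all $\gamma\times\gamma'$.

\begin{prop}[The section]\label{P:basic}
Let $X$ and $Y$ be framed.
\begin{enumerate}[(i)]
\item $\DCH(X)$ is a graded subalgebra mapping isomorphically onto $\oCH(X)$.
\item A cycle $x$ is distinguished if and only if $\gamma_*x$ is s.d.\ for all
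$\gamma\in\cF$.
\item The diagonal $\Delta_X$ is distinguished. Pull-back and push-forward by
the projection $p:X\times Y\to X$ preserve distinguished cycles.
\end{enumerate}
In particular, good varieties have the Section Property.
\end{prop}

\begin{proof}
We have a subalgebra because
$\gamma^*a\cdot\gamma'^*a'=(\gamma\odot\gamma')^*(a\times a')$. Let $D'$ be the
space of cycles satisfying the condition in (ii). It contains $\DCH(X)$ by
\eqref{E:pair}. Write $\Delta_X=\sum v_i\circ\gamma_i$. If $x\in D'$ and
$x\equiv0$, then all $\gamma_{i*}x$ vanish by Theorem \ref{T:OS}, so $x=0$.
Thus $D'$ injects into $\oCH(X)$. On the other hand, any $x\in\CH(X)$ equals
$\sum\gamma_i^*v_i^*x$. Replacing each $v_i^*x$ by the s.d.\ cycle in its
numerical class shows that $\DCH(X)$ surjects onto $\oCH(X)$. This proves (i)
and (ii).

The diagonal is distinguished by (ii) and \eqref{E:pair}. The rest of (iii)
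follows from $p^*\gamma^*=(\gamma\times1)^*$ and
$\gamma_*p_*=(\gamma\times1)_*$.
\end{proof}

It follows that partial diagonals are distinguished, and that distinguished
correspondences are stable under composition, transposition, exterior product
and $\odot$. A morphism is called \emph{distinguished} if its graph is.

\subsection{Constructing frames}
The parameter spaces may be arbitrary framed varieties. A \emph{monomial} in a
set of families is a $\odot$-product of its members, the empty product being
$1$.

\begin{prop}[Criterion]\label{P:crit}
Let $\cG$ be a set of families on $X$ parametrized by framed varieties. Suppose
that the monomials in $\cG$ separate $X$ and have distinguished integrals. Then
$X$ has a frame for which the members of $\cG$ are distinguished. A morphism
$f:X'\to X$ from a framed variety is distinguished as soon as $f^*g$ is
distinguished for all $g\in\cG$.
\end{prop}

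\begin{proof}
Take all $\gamma\circ g$, where $g$ is a monomial and $\gamma$ belongs to the
frame of its parameter space. This is a frame by \eqref{E:prod}. The two
assertions follow from Proposition \ref{P:basic}(ii) and the identities
\[
((\gamma'\circ g')\times\gamma)_*g=(\gamma'\times\gamma)_*\textstyle\int g'\odot g,
\qquad
(\gamma'\times(\gamma\circ g))_*\Gamma_f=(\gamma'\times\gamma)_*f^*g.\qedhere
\]
\end{proof}

\subsection{The condition $(\star)$}

\begin{prop}\label{P:star}
A good variety has a marking satisfying $(\star)$.
\end{prop}

\begin{proof}
Since $\Delta_X$ is distinguished, it equals $\sum v_i\circ\gamma_i$ with
$v_i=\tr\gamma_i'\circ a_i$, where $\gamma_i,\gamma'_i\in\cF$ and $a_i$ is s.d.
We may take $a_i$ homogeneous, with $v_i\circ\gamma_i$ of codimension $\dim X$.
The matrix $(\gamma_j\circ v_i)$ is idempotent, and s.d.\ by \eqref{E:pair}, and
$\phi=(\gamma_i)$ identifies $\h(X)$ with its image. The components of
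$\phi^{\otimes3}_*\delta_X$ are the s.d.\ cycles
$\int\gamma_i\odot\gamma_j\odot\gamma_k$. Those of $\phi_*c_m(X)$ are s.d.\ by
Proposition \ref{P:basic}(ii).
\end{proof}

\section{Operations preserving good varieties}

A product of good varieties is good, by the Whitney formula.

\subsection{Projective bundles and blow-ups}\label{S:blowup}

\begin{prop}[Projective bundles]\label{P:PB}
If $X$ has a good frame and the vector bundle $V$ has distinguished Chern
classes, then $\PP(V)$ is good.
\end{prop}

\begin{proof}
Let $p$ be the projection and $\zeta=c_1(\cO(1))$. Apply Proposition
\ref{P:crit} to $\{\Gamma_p,\zeta\}$. The monomials separate by the projective
bundle formula. Their integrals are images of Segre classes of $V$ under
diagonal maps $X\to X^k$. The Chern classes of $\PP(V)$ are polynomials in
$\zeta$ over $p^*\DCH(X)$.
\end{proof}

\begin{prop}[Blow-ups]\label{P:Bl}
Let $i:Y\hookrightarrow X$ be a distinguished embedding of varieties with good
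frames. Then the blow-up $\tau:\widetilde X\to X$ along $Y$ has a good frame for
which $\tau$ and the exceptional divisor $E$ are distinguished.
\end{prop}

\begin{proof}
The normal bundle $N$ has distinguished total Chern class $i^*c(X)/c(Y)$. Let
$j:E\to\widetilde X$ and $p:E\to Y$ be the natural maps, and put
$e=(j,p)_*1\in\CH(\widetilde X\times Y)$. Apply Proposition \ref{P:crit} to
$\{\Gamma_\tau,e,E\}$. The families $\Gamma_\tau$ and $e\odot E^k$ separate by
the blow-up formula. The integral of
$\Gamma_\tau^{\odot a}\odot e^{\odot b}\odot E^k$ is the image of $1$ under the
diagonal map $X\to X^a$ if $b+k=0$. Otherwise it is the image of
$p_*(j^*E)^{b+k-1}$, a Segre class of $N$ up to sign, under the distinguished
map $Y\to X^a\times Y^b$. Finally, by \cite[Theorem 15.4]{Ful},
$c(\widetilde X)-\tau^*c(X)$ is a sum of classes $E^k\cdot e^*y$, with $y$ a
polynomial in the Chern classes of $Y$ and $N$.
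\end{proof}

\subsection{Finite quotients}

\begin{prop}[Quotients]\label{P:quot}
Let a finite group $G$ act faithfully on a framed variety $X$ by distinguished
automorphisms, with smooth quotient $q:X\to Y$. Then $Y$ has a frame for which
$q$ is distinguished. This frame is good if $q^*c(Y)$ is distinguished.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:crit} to the family $\tr\Gamma_q$ on $Y$. It separates
because $\Gamma_q\circ\tr\Gamma_q=|G|\Delta_Y$. Pulling back by $q$ gives
$|G|\int(\tr\Gamma_q)^{\odot k}=\int(\sum_{g\in G}\Gamma_g)^{\odot k}$, which is
distinguished. Lastly, $|G|\,c(Y)=q_*q^*c(Y)$.
\end{proof}

\subsection{Hilbert squares and Hilbert schemes of curves}\label{S:square}

\begin{prop}\label{P:square}
If $X$ is good, so are $X^{[1,2]}$, $X^{[2]}$ and $X^{[2,3]}$. If $C$ is a good
curve, then $C^{[n]}$ and $C^{[n,n+1]}$ are good.
\end{prop}

\begin{proof}
Proposition \ref{P:Bl} applies to the blow-up $\tau:X^{[1,2]}\to X\times X$ of
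the diagonal. The involution $\iota$ of $X^{[1,2]}$ fixes $e$ and $E$, and
$\tau\circ\iota$ is $\tau$ followed by the exchange of factors. So $\iota$ is
distinguished, by the last part of Proposition \ref{P:crit}. For the quotient
$q:X^{[1,2]}\to X^{[2]}$, the cokernel of $T_{X^{[1,2]}}\to q^*T_{X^{[2]}}$ is
$\cO_E(2E)$. Hence Proposition \ref{P:quot} gives a good frame on $X^{[2]}$.
Next, $X^{[2,3]}$ is the blow-up of $X\times X^{[2]}$ along $X^{[1,2]}$,
embedded by the distinguished map $(\pr_1\circ\tau,q)$.

The pull-back of $\Omega_{C^{[n]}}$ to $C^n$ has a filtration with quotients
$\pr_i^*K_C(-\sum_{j<i}\Delta_{ij})$. So $C^{[n]}$ is good by Proposition
\ref{P:quot}, and so is $C^{[n,n+1]}\simeq C^{[n]}\times C$.
\end{proof}

\subsection{Birational transforms and \'etale quotients}
Let $X$ and $X'$ have dimension $d$. Call $\theta\in\CH^d(X\times X')$ an
\emph{equivalence} if it is invertible with inverse $\tr\theta$, and
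\begin{equation}\label{E:equiv}
(\theta\times\theta\times\theta)_*\delta_X=\delta_{X'},\qquad
\theta_*c_i(X)=c_i(X')\quad(i\geq0).
\end{equation}
Then $\gamma\mapsto\gamma\circ\theta^{-1}$ respects products and integrals. It
therefore carries a good frame on $X$ to a good frame on $X'$, whose
distinguished self-correspondences are the conjugates by $\theta$ of those of
$X$. Rie\ss\ \cite[\S3.3 and Lemma 4.4]{R} constructs an equivalence between
any two birational irreducible holomorphic symplectic varieties. Hence:

\begin{prop}[Birational transforms]\label{P:bir}
An irreducible holomorphic symplectic variety that is birational to a good
irreducible holomorphic symplectic variety is good.\qed
\end{prop}

For the reducible case we use the following. The proof is the usual one for the
vanishing of $H^1$ of a finite group with values in a unipotent group.

\begin{prop}[\'Etale quotients]\label{P:etale}
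Let a finite group $G$ act on a good variety $X$. Then $G$ acts by distinguished
automorphisms for some good frame. In particular, $X/G$ is good if the action
is free.
\end{prop}

\begin{proof}
Let $U$ be the group of self-equivalences of $X$ lying in $1+\cN$. For
$\theta\in U$, the power $\theta^t=\exp(t\log\theta)$ is polynomial in $t$ by
Theorem \ref{T:nil}. It satisfies the equations defining $U$ for all $t\in\Z$,
hence for all $t\in\Q$.

Choose a good frame. Identify $g\in G$ with its graph, and let $\hat g\equiv g$
be distinguished. An identity between distinguished cycles can be checked
numerically, so $g\mapsto\hat g$ is a homomorphism to the group of
self-equivalences. Suppose that $g-\hat g\in\cN^k$ for all $g$, as is true for
$k=1$. Put
\[
\theta=\prod_{g\in G}(g\hat g^{-1})^{1/|G|}\in U,\qquad
\theta_0=\frac1{|G|}\sum_{g\in G}g\hat g^{-1},
\]
the product being taken in any order. Then $\theta-\theta_0\in\cN^{2k}$ and
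$g\theta_0=\theta_0\hat g$, so $g-\theta\hat g\theta^{-1}\in\cN^{2k}$.
Transporting the frame by $\theta$ thus doubles $k$. After finitely many steps
we have $g=\hat g$ for all $g$. The last assertion follows from Proposition
\ref{P:quot}.
\end{proof}

\section{Examples of good varieties}

\subsection{First examples}\label{S:easy}
Abelian varieties are good. If $\CH(X)$ has finite rank, then $\h(X)$ is a sum
of Tate motives \cite{K09,Vi}, so that $\Delta_X=\sum a_i\times b_i$. The
homogeneous cycles on $X$ then form a good frame.

\subsection{K3 surfaces}
Let $h$ be an ample class on a variety $X$ of dimension $d\geq1$, and put
\[
\pi=\Delta_X-\frac1{\deg h^d}\sum_{i=0}^dh^i\times h^{d-i}.
\]
This is a symmetric idempotent which annihilates all powers of $h$.

\begin{prop}\label{P:quad}
Suppose that $\h(X)$ is of abelian type, that the Chern classes of $X$ lie in
$\Q[h]$, and that
\begin{equation}\label{E:quad}
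\pi\odot h=0,\qquad(\pi\times\pi\times\pi)_*\delta_X=0.
\end{equation}
Then $X$ is good.
\end{prop}

\begin{proof}
Choose an abelian variety $A$ and homogeneous correspondences $u=u\pi$ from $X$
to $A$ and $v=\pi v$ from $A$ to $X$ with $vu=\pi$. We first arrange that
$u\,\tr u$ is s.d.

Let $q$ be the s.d.\ cycle numerically equivalent to the idempotent $p=uv$. It
is idempotent, the element $w=qp+(1-q)(1-p)\equiv1$ is invertible by Theorem
\ref{T:nil}, and $wp=qw$. Replacing $(u,v)$ by $(wu,vw^{-1})$, we may assume
$uv=q$. Let $b\equiv u\,\tr u$ be s.d. By uniqueness, $b=\tr b=qb\,\tr q$. The
correspondence $vb\,\tr v$ is symmetric and differs from $\pi$ by a nilpotent
element. The binomial series gives it a symmetric square root $r$, invertible
in the ring $\pi\,\CH^d(X\times X)\,\pi$. Replacing $(u,v)$ by $(ur,r^{-1}v)$,
we get $u\,\tr u=qb\,\tr q=b$.

Now apply Proposition \ref{P:crit} to $\{u,h\}$. The families $u$ and $h^i$
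separate $X$. By \eqref{E:quad} we have $u\odot h=0$ and
$(\pi\times u\times u)_*\delta_X=0$. Substituting the definition of $\pi$ in the
second equation gives $u\odot u=(h^d\times b)/\deg h^d$, and hence
$u^{\odot3}=0$. As $\int u=0$, the only non-zero integrals of monomials are
$\deg h^d$ and $b$.
\end{proof}

\begin{cor}\label{C:K3}
A K3 surface $S$ with motive of abelian type is good. This applies when the
Picard number is at least $19$.
\end{cor}

\begin{proof}
Beauville and Voisin \cite{BV} construct a point class $o$ with the following
properties: $h^2$ and $c_2(S)$ are multiples of $o$; one has
$\Delta_*h=h\times o+o\times h$; and $\delta_S$ is a linear combination of the
permutations of $\Delta_S\times o$ and $1\times o\times o$. These give
\eqref{E:quad}. For Picard number at least $19$, the motive is of abelian type
by \cite[Theorem 2]{P}.
\end{proof}

\subsection{Hyperelliptic curves and Fermat cubics}\label{S:fermat}
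The second relation in \eqref{E:quad} is known for hyperelliptic curves
\cite{GS} and for all smooth cubics \cite{D,FLV}. In our cases it follows from
symmetry.

\begin{cor}\label{C:Fermat}
Hyperelliptic curves and Fermat cubic hypersurfaces are good.
\end{cor}

\begin{proof}
Their motives are of abelian type; see \cite{SK} for Fermat hypersurfaces. Let
$h$ be a Weierstrass point, respectively the hyperplane class. The Chern classes
lie in $\Q[h]$. The relation $\pi\odot h=0$ is clear for a curve. For a cubic of
dimension $d$ it reads $3\Delta_*h=\sum_{i=1}^dh^i\times h^{d+1-i}$, and both
sides are the restriction of the diagonal of $\PP^{d+1}$.

Suppose that a finite group $G$ acts on $X$, fixing $h$, and that $X/G$ is a
weighted projective space. The $G\times G$-invariant classes on $X\times X$ come
from $X/G\times X/G$, so they are spanned by the $h^i\times h^j$. Therefore
\begin{equation}\label{E:avg}
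\textstyle\sum_{g\in G}g\circ\pi=0.
\end{equation}
In particular, the hyperelliptic involution acts on $\pi$ by $-1$. Acting
diagonally on $X^3$, it both fixes and negates
$(\pi\times\pi\times\pi)_*\delta_X$, which is thus zero.

For the cubic $\sum_{i=0}^{d+1}x_i^3=0$, extend the coefficients to $\mathbb C$
and write $\pi=\sum\pi_\chi$ according to the characters
$\chi\in(\Z/3)^{d+2}$ of $\mu_3^{d+2}$. The quotient of $X$ by one factor
$\mu_3$ is $\PP^d$, so by \eqref{E:avg} only characters with all $\chi_i\ne0$
occur. As $\delta_X$ is invariant,
$(\pi_\chi\times\pi_{\chi'}\times\pi_{\chi''})_*\delta_X$ vanishes unless
$\chi+\chi'+\chi''=0$, and this forces $\chi=\chi'=\chi''$.

Choose $i\ne j$ with $\chi_i=\chi_j$. Let $G\simeq\mathfrak S_3$ be generated by
the transposition $\tau$ of $x_i,x_j$ and by the maps
$(x_i,x_j)\mapsto(\omega x_i,\omega^{-1}x_j)$, $\omega\in\mu_3$. Its invariants
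in these two variables are generated by $x_ix_j$ and $x_i^3+x_j^3$, so
$X/G=\PP(2,1,\dots,1)$. The elements of order $3$ act trivially on $\pi_\chi$,
so \eqref{E:avg} gives $\tau\circ\pi_\chi=-\pi_\chi$. Since $\tau$ commutes with
$\pi_\chi$, we conclude as before that
$(\pi_\chi\times\pi_\chi\times\pi_\chi)_*\delta_X=0$.
\end{proof}

\subsection{Hilbert schemes of surfaces}\label{S:hilb}
Fix a surface $S$ with a good frame.

\subsubsection{Nested Hilbert schemes}
Let $Z_n\subset Y_n=S^{[n]}\times S$ be the universal subscheme, and let
$0\to W_n\to V_n\to I_n\to0$ be a locally free resolution of its ideal. The
scheme $P_n=S^{[n,n+1]}$ of pairs $\xi\subset\xi'$ has maps $\varphi$, $\psi$,
$\rho$ recording $\xi$, $\xi'$ and the residual point. It carries the line
bundle $L$ with fibres $I_\xi/I_{\xi'}$. Put $\ell=c_1(L)$,
$\sigma=(\varphi,\rho)$ and $\sigma'=(\psi,\rho)$. We use the following standard
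facts; see \cite{C,ES}, \cite[\S\S1--2]{EGL} and \cite[\S6]{MN}.
\begin{enumerate}[(a)]
\item $P_n$ is a variety of dimension $2n+2$, and $\psi$ has degree $n+1$. The
map $\sigma$ is the blow-up of $Z_n$, and its exceptional divisor $E$ has class
$-\ell$.
\item Over $Y_n$, the variety $P_n$ is the zero scheme of $W_n\to\cO(1)$ in
$\PP(V_n)$, and $\cO(1)$ restricts to $L$. Over $Y_{n+1}$, it is the zero scheme
of $V_{n+1}^\vee\to\cO(1)$ in $\PP(W_{n+1}^\vee)$, and $\cO(-1)$ restricts to
$L\otimes\rho^*K_S$.
\item On $P_n\times S$, the kernel of the surjection
$\psi^*\cO_{Z_{n+1}}\to\varphi^*\cO_{Z_n}$ is $L\otimes\cO_{\Gamma_\rho}$.
\item In K-theory, $T_{S^{[n]}}=\chi(\cO_S)-\pr_{1!}(I_n^\vee\cdot I_n)$.
\end{enumerate}
Both zero schemes in (b) have the expected codimension. Their classes are
therefore top Chern classes, and pushing forward gives
\begin{equation}\label{E:push}
\sigma_*\ell^j=(-1)^jc_j(-I_n),\qquad
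\sigma'_*\ell^j=(-1)^jc_{j+2}(I_{n+1}\otimes K_S^{-1}).
\end{equation}

\subsubsection{Universal classes}
Take as \emph{generators} on $S^{[n]}$ the families $\ch_j(\cO_{Z_n})$, and on
$P_n$ the families $\varphi^*\ch_j(\cO_{Z_n})$, $\Gamma_\rho$ and $\ell$. A class
on $S^{[n]}\times S^m$ or $P_n\times S^m$ is \emph{universal} if it is a sum of
classes $a\circ g$, where $g$ is a monomial in the generators and $a$ is a
distinguished correspondence between powers of $S$. Universal classes are stable
under composition with such $a$, and under $\odot$ by \eqref{E:prod}.
Restricting to the diagonal of $S^m\times S^m$ shows that they are stable under
intersection product.

\begin{lem}\label{L:univ}
The maps $\varphi^*,\psi^*,\varphi_*,\psi_*$ preserve universal classes. The
integral of a universal class is distinguished.
\end{lem}

\begin{proof}
The claim for $\varphi^*$ is clear. By (c) and Riemann--Roch,
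\[
\psi^*\ch(\cO_{Z_{n+1}})-\varphi^*\ch(\cO_{Z_n})
=e^\ell\cdot\Gamma_\rho\cdot\td(S)^{-1}.
\]
This proves the claim for $\psi^*$. It also shows that the
$\psi^*\ch_j(\cO_{Z_{n+1}})$ may replace the $\varphi^*\ch_j(\cO_{Z_n})$ as
generators on $P_n$.

A monomial $\varphi^*g\odot\Gamma_\rho^{\odot k}\odot\ell^j$ has push-forward
$g\odot\varphi_*(\Gamma_\rho^{\odot k}\odot\ell^j)$. The second factor is the
image of $\sigma_*\ell^j$ under the diagonal map $S\to S^k$ (here $k\geq0$), so
it is universal by \eqref{E:push}. The same argument, with the other generators
and $\sigma'$, applies to $\psi_*$.

Finally, $\int g=\frac1{n+1}\int\varphi_*\psi^*g$ for $g$ on $S^{[n+1]}$, and
$\int g=\int\varphi_*g$ for $g$ on $P_n$. This reduces the last assertion to the
point $S^{[0]}$, where universal classes are distinguished by definition.
\end{proof}

\subsubsection{Incidence correspondences}
For a sequence $\lambda=(\lambda_1,\dots,\lambda_l)$ of positive integers with
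sum $n$, in any order, put
\[
\Gamma_\lambda=\bigl\{(\xi,x)\in S^{[n]}\times S^l:
\text{the cycle of $\xi$ is }\textstyle\sum\lambda_i[x_i]\bigr\}.
\]
This set is irreducible of dimension $n+l$. At its general point the $x_i$ are
distinct and $\xi$ is curvilinear (\cite{Br}, \cite[Remark 2.0.1]{dCM1}). By de
Cataldo and Migliorini \cite[Proposition 6.1.5]{dCM1}, there are
$m_\lambda\in\Q$ with
\begin{equation}\label{E:dCM}
\Delta_{S^{[n]}}=\textstyle\sum_\lambda m_\lambda\,\tr\Gamma_\lambda\circ\Gamma_\lambda.
\end{equation}

\begin{lem}\label{L:Gamma}
Every $\Gamma_\lambda$ is universal.
\end{lem}

\begin{proof}
Let $\lambda+e_i$ be obtained by adding $1$ to $\lambda_i$. We claim that
\begin{equation}\label{E:rec}
\psi_*(\Gamma_\rho\odot\varphi^*\Gamma_\lambda)=a_0\,\Gamma_{(1,\lambda)},\qquad
\psi_*(E\odot\varphi^*\Gamma_\lambda)=\sum_{i=1}^la_i\,\Gamma_{\lambda+e_i},
\end{equation}
with all $a_i>0$. The left-hand sides have dimensions $n+l+2$ and $n+l+1$. They
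are supported on $\Gamma_{(1,\lambda)}$ and on $\bigcup\Gamma_{\lambda+e_i}$
respectively, because $E$ is the locus where the residual point lies in $\xi$.
These supports have the same dimensions as the cycles, so \eqref{E:rec} holds
for some numbers $a_i$.

The $a_i$ can be computed over the open set of curvilinear $\xi'$. There $\psi$
is finite, since such a scheme has exactly one subscheme of colength one for
each point of its support. The intersections in \eqref{E:rec} thus have the
expected dimension there, and so have positive multiplicities. Their images
contain the general points of $\Gamma_{(1,\lambda)}$ and of each
$\Gamma_{\lambda+e_i}$. The claim follows.

We now argue by induction on the sum of the entries, the empty sequence being
trivial, and then on the first entry. Let $\mu$ have sum $n+1$. The left-hand
sides of \eqref{E:rec} are universal by Lemma \ref{L:univ}. If $\mu_1=1$, the
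first formula shows that $\Gamma_\mu$ is universal. Otherwise write
$\mu=\lambda+e_1$ and use the second, in which all the other terms have first
entry $\mu_1-1$.
\end{proof}

\begin{prop}[Hilbert schemes]\label{P:hilb}
If $S$ is a good surface, then $S^{[n]}$ is good.
\end{prop}

\begin{proof}
The universal families have distinguished integrals by Lemma \ref{L:univ}. They
separate by \eqref{E:dCM} and Lemma \ref{L:Gamma}. They include the Chern
classes by (d) and Riemann--Roch. Apply Proposition \ref{P:crit}.
\end{proof}

\subsection{Generalized Kummer varieties}\label{S:kummer}
Let $A$ be an abelian surface and $n\geq2$. The sum map $s:X=A^{[n]}\to A$ is
smooth, and the generalized Kummer variety is $K=s^{-1}(0)$. For $n=2$ it is the
Kummer surface of $A$. Let $A^\lambda$ denote $A^l$, mapped to $A$ by
$x\mapsto\sum\lambda_ix_i$, and let $A_0^\lambda$ be the kernel. We make each
component of $A^\lambda_0$ an abelian variety by choosing a torsion point as
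origin.

The set $\Gamma_\lambda$ lies in $X\times_AA^\lambda$ and is stable under
translations by $A$. Hence its class restricts on $K\times A^\lambda_0$ to the
class of its reduced fibre $\Gamma^0_\lambda$ over $0$. The theorem of de
Cataldo and Migliorini on semismall maps \cite{dCM2} gives the analogue of
\eqref{E:dCM}: the diagonal $\Delta_K$ is a linear combination of the
$\tr\Gamma_\lambda^0\circ\Gamma^0_\lambda$ (see \cite[Corollary 6.3]{FTV}).

\begin{prop}[Generalized Kummer varieties]\label{P:kummer}
The variety $K$ is good.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:crit} to the Chern classes of $K$ and the restrictions
of the $\Gamma^0_\lambda$ to the components of the $A^\lambda_0$. These separate
$K$. The Chern classes of $K$ are restricted from $X$, since the normal bundle
is trivial. So let $c$ be a monomial in the Chern classes of $X$, and let
$\lambda^1,\dots,\lambda^k$ be sequences with sum $n$, where $k\geq1$. We must
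show that
\[
z_0=\textstyle\int c|_K\odot\Gamma^0_{\lambda^1}\odot\dots\odot\Gamma^0_{\lambda^k}
\]
is s.d.\ on each component of $H_0=\prod A_0^{\lambda^i}$.

Consider the groups
\[
H_0\ \subset\ H=A^{\lambda^1}\times_A\dots\times_AA^{\lambda^k}\ \subset\
T=\textstyle\prod A^{\lambda^i}.
\]
Pull back $c$ and the classes $\Gamma_{\lambda^i}\in\CH(X\times_AA^{\lambda^i})$
to $X\times_AH$, multiply them, and push forward to obtain $z\in\CH(H)$. By base
change, $z|_{H_0}=z_0$. The preimages of the $X\times_AA^{\lambda^i}$ in
$X\times T$ meet transversally in $X\times_AH$. So the image of $z$ in $\CH(T)$
is $\int c\odot\Gamma_{\lambda^1}\odot\dots\odot\Gamma_{\lambda^k}$, which is
s.d.\ by Lemmas \ref{L:univ} and \ref{L:Gamma}.

The class $z$ is supported on the set of $(x^i_j)\in T$ for which the zero-cycle
$\sum_j\lambda^i_j[x^i_j]$ is independent of $i$. This set is a union of partial
diagonals, each of which is connected and contains $0$. So $z$ is supported on
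the identity component $H^\circ$ of $H$. By Poincar\'e reducibility, some
homomorphism $T\to H^\circ$ restricts to $[N]$ on $H^\circ$, with $N\geq1$. Thus
$[N]_*z$ is s.d., and so is $z$ by Remark \ref{R:torsion}. A component of $H_0$
either misses $H^\circ$, or maps to it by a homomorphism followed by a torsion
translation. By the same remark, $z_0$ is s.d.\ on it.
\end{proof}

\subsection{Nested Hilbert schemes of surfaces}\label{S:nested}
To show that universal families separate $P_n$, we use Cayley's trick, following
\cite{J}. Call a class on a smooth closed subscheme of a variety \emph{ambient}
if it is restricted from that variety.

\begin{lem}\label{L:cayley}
Let $W\to V$ be a map of bundles of ranks $r\geq1$ and $r+1$ on a variety $Y$.
Suppose that the zero schemes $P\subset\PP(V)$ of $W\to\cO(1)$ and
$P'\subset\PP(W^\vee)$ of $V^\vee\to\cO(1)$ are smooth of codimensions $r$ and
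$r+1$. If all classes on $P'$ are ambient, so are all classes on $P$.
\end{lem}

\begin{proof}
Let $M\subset\PP(V)\times_Y\PP(W^\vee)$ be the divisor where
$\cO(0,-1)\to W\to V\to\cO(1,0)$ vanishes. It is smooth because $P$ is smooth of
codimension $r$. It contains the preimages $Q$ of $P$ and $Q'$ of $P'$. In $M$
these are zero schemes of regular sections of
\[
(W/\cO(0,-1))^\vee\otimes\cO(1,0)\quad\text{and}\quad
\ker(V\to\cO(1,0))\otimes\cO(0,1).
\]
As $Q'$ is a projective bundle over $P'$, its classes are ambient. So are their
images in $M$, since the class of $Q'$ in $M$ is ambient. The complement
$M\setminus Q'$ is a projective bundle over $\PP(W^\vee)\setminus P'$, so its
classes are restrictions of ambient ones. By the localization sequence, all
classes on $M$ are ambient.

Let $j:Q\to M$ and $p:Q\to P$ be the natural maps. The normal bundle of $j$
restricts to $\Omega(1)$ on the fibres $\PP^{r-1}$ of $p$. Hence any
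$x\in\CH(P)$ equals $(-1)^{r-1}p_*j^*(j_*p^*x)$, and $p_*j^*$ preserves ambient
classes.
\end{proof}

\begin{prop}[Nested Hilbert schemes]\label{P:nested}
If $S$ is a good surface, then $S^{[n,n+1]}$ is good.
\end{prop}

\begin{proof}
We show by induction that universal families separate $P_n$. For $P_0=S$ use
$\Gamma_\rho$. Suppose that they separate $P_{n-1}$, and let $T$ be any variety.
Every class on $P_{n-1}\times T$ is then a sum of classes $w\circ g$, with $w$
arbitrary and $g$ a monomial in the $\psi^*\ch_j(\cO_{Z_n})$, $\Gamma_\rho$ and
$\ell$. So it is a polynomial in $\ell$ over $\sigma'^*\CH(Y_n\times T)$. By (b)
and Lemma \ref{L:cayley}, applied over $Y_n\times T$, every class on
$P_n\times T$ is a polynomial in $\ell$ over $\sigma^*\CH(Y_n\times T)$.

Applied to the diagonal, with $T=P_n$, this says that the families
$\Gamma_\varphi\odot\Gamma_\rho\odot\ell^j$ separate $P_n$. By \eqref{E:dCM}, so
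do the universal families $\varphi^*\Gamma_\lambda\odot\Gamma_\rho\odot\ell^j$.

By (b), $T_{P_n}=\sigma^*T_{Y_n}+\sigma^*I_n^\vee\cdot L-1$ in K-theory. If $y$
is a universal class on $Y_n$, then $\sigma^*y$ is universal, being the
push-forward of $\varphi^*y\cdot\Gamma_\rho$ along $S$. So the Chern classes of
$P_n$ are universal. We conclude by Lemma \ref{L:univ} and Proposition
\ref{P:crit}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P:basic} it suffices to show that each factor $X$ is good.
The surfaces in the statement, their Hilbert schemes and the generalized Kummer
varieties are good by Corollary \ref{C:K3} and Propositions \ref{P:hilb} and
\ref{P:kummer}. A holomorphic symplectic variety birational to an irreducible
one is irreducible, because $\pi_1$ and $h^{2,0}$ are birational invariants. So
Proposition \ref{P:bir} settles all cases except that of $X$ birational to
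$A^{[n]}$, with $A$ an abelian surface.

In that case $A^{[n]}$ has the finite \'etale cover $K\times A$, where $K$ is a
point if $n=1$. By the Beauville--Bogomolov theorem \cite{B83}, $X$ has a finite
\'etale cover $V\times B$, with $B$ abelian and $V$ simply connected and
symplectic. Any further cover has the same form. So we may assume that this one
is Galois over $X$ and dominates the cover corresponding to $K\times A$. Then
$V\times B$ is birational to $K\times A'$ for some abelian surface $A'$.
Comparing general fibres of the Albanese maps shows that $V$ is birational to
$K$. Thus $V$ is good by Proposition \ref{P:bir}, and $X$ is good by Proposition
\ref{P:etale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The initial varieties are good by \S\ref{S:easy}, Corollaries \ref{C:K3} and
\ref{C:Fermat}, and Proposition \ref{P:kummer}. Products of good varieties are
good. Operation (ii) preserves good varieties by Proposition \ref{P:PB},
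operation (iii) by Proposition \ref{P:square}, operation (iv) by Propositions
\ref{P:square}, \ref{P:hilb} and \ref{P:nested}, and operation (v) by
Proposition \ref{P:bir}. Now apply Propositions \ref{P:basic} and \ref{P:star}.
\end{proof}

\begin{rmk}
The proofs allow any K3 surface with motive of abelian type in both theorems,
for instance those of Picard number $16$ found by Floccari and Fu \cite{FF}.
They also allow quotients by free actions of finite groups among the operations
of Theorem \ref{T2}.
\end{rmk}

\end{document}
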